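\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title[A Short Proof of the Guichard--Wienhard Theorem]{A Short Proof of the
Guichard--Wienhard Theorem on the Hitchin Component for
$\mathrm{PSL}_4(\mathbf{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{thmintro}{Theorem}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PTR}{\PP^3(\RR)}
\newcommand{\G}{\Gamma}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\g}{\gamma}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Geo}{\widetilde{\mathcal{G}}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\PSL}{\mathrm{PSL}}
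\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rep}{\mathrm{Rep}}
\newcommand{\Ppcf}{\mathcal{P}_{pcf}(M)}
\newcommand{\opn}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\begin{abstract}
O.~Guichard and A.~Wienhard identified the $\PSL_4(\RR)$ Hitchin component
of a closed surface with the moduli space of properly convex foliated
projective structures on its unit tangent bundle. This article gives a short
proof of their theorem. To see that the holonomy of such a structure is
Hitchin, we measure asymptotic geodesics with the Hilbert metrics of the
leaves. This makes the analysis of degenerate holonomies unnecessary.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus at least two,
with fundamental group $\G$ and unit tangent bundle $M$. N.~Hitchin
\cite{Hitchin} proved that the deformations of Fuchsian representations
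$\G\to\PSL_n(\RR)$ form, up to conjugacy, a ball. For $n=2$ this ball
parametrizes hyperbolic structures on $\Sigma$, and for $n=3$, by work of
S.~Choi and W.~Goldman \cite{CG}, convex projective structures. We give a new
proof of the corresponding result for $n=4$.

\begin{thmintro}[Guichard--Wienhard \cite{GW}]\label{intro:main}
Holonomy defines a homeomorphism from the moduli space of marked properly
convex foliated projective structures on $M$ onto the Hitchin component for
$\PSL_4(\RR)$.
\end{thmintro}

The structures in question develop each orbit of the geodesic flow into a
line, and each weakly stable leaf $x$ onto a properly convex subset $C_x$ of a
plane $H_x$. As in \cite{GW}, the developing map is only assumed to be a local
homeomorphism, even on leaves, and nothing is assumed about the holonomy of
the fiber of $M\to\Sigma$.

Like the original proof, ours rests on the characterization of Hitchin
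representations by equivariant convex curves, due to F.~Labourie
\cite{Labourie} and O.~Guichard \cite{Guichard}, and on the continuity of
these curves in the representation. Granting this, the difficulty is to show
that $x\mapsto H_x$ is a closed curve of planes no four of which meet. In
\cite[\S5]{GW} this is done by elimination. After diagonalizing the holonomy
of closed geodesics, one excludes in turn that the lines of all geodesics are
concurrent, that all planes share a line (in two different ways), that they
share a point, and that certain leaves are triangles. Along the way one needs
W.~Thurston's comparison theorem for length functions, a theorem of Abels,
Margulis and Soifer, and a study of structures with reducible holonomy.
Convexity then comes from comparing two semicontinuous families of convex
sets.

\smallskip

We replace this by three steps.
\begin{enumerate}
\item The geodesics of a leaf are forward asymptotic. As $M$ is compact, they
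are also asymptotic for the Hilbert metric of $C_x$. So they develop onto the
chords ending at one boundary point, and $C_x$ is not a triangle with that
vertex.
\item The geodesic from $y$ to $x$ has its backward endpoint in $H_y$. This is
seen along geodesics which are backward asymptotic to a closed one. Together
with (1), it shows at once that the planes share no line.
\item The plane $H_y$ misses $C_x$, since otherwise the Hilbert metric would
produce a line shared by all the planes.
\end{enumerate}
The lines $H_x\cap H_y$ therefore support $C_x$, each at its own point, and no
three of them are concurrent. This is the required convexity.

\smallskip

Several ingredients are taken from \cite{GW}, and are proved again here: the
plan of studying the curve $H$, Lemma~\ref{lem:planes}, the use of minimality
in Lemma~\ref{lem:curves}(1), the curves $c_x$ of
Section~\ref{sec:reptostruct}, and the final isotopy. Our developing map is a
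variant of the one in \cite[\S4]{GW}. The link between asymptotic rays and the
absence of corners is classical in Hilbert geometry (compare Y.~Benoist
\cite{Benoist}), and the use of limits of normalized matrices goes back to
H.~Furstenberg. More recently, A.~Nolte \cite{NolteLeaves,NolteFol} has studied
the leaves and the foliations of these structures and given further explicit
developing maps, and A.~Nolte and J.~M.~Riestenberg \cite{NR} have proved an
analogue of Theorem~\ref{intro:main} for flag structures. We know of no
earlier proof of Theorem~\ref{intro:main} other than the original one.

\smallskip

{\bf Structure of the paper:} Sections~\ref{sec:conv} and~\ref{sec:struct}
contain the notation, the definitions and the results that we quote.
Section~\ref{sec:reptostruct} attaches a structure to each Hitchin
representation. Section~\ref{sec:structtorep} carries out the three steps above
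and completes the proof. The Appendix verifies some elementary facts on convex
sets.

\section{Conventions}\label{sec:conv}

\begin{quote}
This section lists the classical properties of the geodesic flow and of the
Hilbert metric that we need.
\end{quote}

\subsection{The Geodesic Flow}
Fix a hyperbolic metric on $\Sigma$. Let $\Mb$ be the unit tangent bundle of
$\widetilde{\Sigma}=\HH^2$ and $\Mt$ the universal cover of $M$. Both carry
the lift of a Riemannian metric on $M$, and the geodesic flow $\varphi_s$. The
kernel of the projection $\Gb=\pi_1(M)\to\G$ is generated by a central element
$\tau$.

Identify the circle $\partial\G=\partial\HH^2$ with $\RR/\ZZ$. The map sending
a unit vector to the forward and backward endpoints of its geodesic lifts to a
trivial fibration of $\Mt$ over
\[
\Geo=\{(x,y)\in\RR^2\mid y\in I_x\},\qquad\text{where } I_x=\opn{x-1,x}.
\]
Its fibers $G_{x,y}$ are the flow lines, or \emph{geodesics}. The weakly stable
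leaves, or simply \emph{leaves}, are the closed subsets
$F_x=\bigcup_{y\in I_x}G_{x,y}$. We use the same notation in $\Mb$. The
fibration is equivariant for an action of $\Gb$ on $\RR$ by increasing
homeomorphisms, in which $\tau t=t+1$.

We call $(a,b)\in\Geo$ an \emph{axis} of $\g\in\Gb$ if $\g$ preserves
$G_{a,b}$ and moves its points forward. In that case
\[
\g^nt\to a\ \text{ for } t\in\opn{b,b+1},\qquad
\g^{-n}t\to b\ \text{ for } t\in I_a\qquad (n\to+\infty).
\]
The \emph{reversal} $(x,y)\mapsto(y,x-1)$ is an equivariant homeomorphism of
$\Geo$. It sends an axis of $\g$ to an axis of $\g^{-1}$. The following facts
are the lifts to $\Mt$ of standard properties of the geodesic flow (see
\cite{KH}).
\begin{enumerate}
\item[(G1)] For $m\in G_{x,y}$, each geodesic $G_{x,y'}$ contains a point $m'$
such that the distance from $\varphi_sm$ to $\varphi_sm'$ tends to $0$ as
$s\to+\infty$. The same holds for each $G_{x',y}$ as $s\to-\infty$.
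\item[(G2)] Every $\Gb$-orbit in $\RR$ is dense.
\item[(G3)] The axes are dense in $\Geo$, and so is every nonempty
$\Gb$-invariant open subset.
\end{enumerate}

\subsection{Convex Sets}
We do not distinguish between a vector subspace and its projectivization. A
subset $C$ of a projective space is \emph{properly convex} if it meets each
line in a connected set and $\overline{C}$ contains no line. A properly convex
open subset of a plane is a bounded convex set in some affine chart
(Lemma~\ref{lem:chart}), and we always view it in such a chart. A \emph{chord}
is a nonempty intersection of $C$ with a line. For points $p,q$ lying in this
order on a chord $\opn{\alpha,\beta}$, the \emph{Hilbert distance} is
\[
d_C(p,q)=\log\frac{|q-\alpha|\,|p-\beta|}{|p-\alpha|\,|q-\beta|}.
\]
It is continuous, projectively invariant, and decreases when the chord is
enlarged. We need two more properties, which are checked in the Appendix.
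\begin{enumerate}
\item[(H1)] If $d_C(p_n,q_n)\to0$ and $p_n\to p\in\overline{C}$, then
$q_n\to p$.
\item[(H2)] In a triangle, two distinct chords ending at the same vertex are
at positive Hilbert distance from each other.
\end{enumerate}

\section{Geometric Structures and Representations}\label{sec:struct}

\begin{quote}
Here we define the two spaces in Theorem~\ref{intro:main} and state the
results on Hitchin representations that will be used.
\end{quote}

\subsection{Properly Convex Foliated Projective Structures}
A projective structure on $M$ is given by a \emph{developing pair}: a
homomorphism $\hol:\Gb\to\PGL_4(\RR)$ and a $\hol$-equivariant local
homeomorphism $\dev:\Mt\to\PTR$.

\begin{defi}[{\cite[\S2.2]{GW}}]
The pair $(\dev,\hol)$ is \emph{properly convex foliated} if each
$\dev(G_{x,y})$ lies in a line and each $\dev(F_x)$ is a properly convex
subset of a plane.
\end{defi}

Such a pair is declared equivalent to
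$(k\circ\dev\circ\tilde h,\ k\,\hol\,k^{-1})$ whenever $k\in\PGL_4(\RR)$ and
$h$ is a homeomorphism of $M$ which is isotopic to the identity and preserves
both foliations. Here $\tilde h$ is the lift given by the isotopy. The space
$\Ppcf$ of equivalence classes carries the quotient of the compact-open
topology.

\subsection{Hitchin Representations}
A representation $\G\to\PSL_4(\RR)$ is \emph{Fuchsian} if it is the
composition of a discrete faithful representation into $\PSL_2(\RR)$ with an
irreducible representation of $\PSL_2(\RR)$. It is \emph{Hitchin} if it can be
deformed to a Fuchsian one. The conjugacy classes of Hitchin representations
form the \emph{Hitchin component}
\[
\mathcal{T}^4(\G)\subset\rep(\Gb,\PGL_4(\RR))
=\mathrm{Hom}(\Gb,\PGL_4(\RR))/\PGL_4(\RR).
\]
The contragredient of a Fuchsian representation is Fuchsian. So $\rho$ is
Hitchin if and only if its contragredient $\rho^*$ is.

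\begin{thm}[Labourie {\cite[Theorems~1.4 and~4.1]{Labourie}}]\label{thm:lab}
A Hitchin representation is Anosov. Its limit curve is a continuous
equivariant curve of flags $\eta^1(t)\subset\eta^2(t)\subset\eta^3(t)$,
$t\in\partial\G$, with the following property. If the points $t_i$ are
pairwise distinct and $k=\sum k_i\leq4$, the sum $\sum\eta^{k_i}(t_i)$ is
direct; for $k\leq3$ it tends to $\eta^k(t)$ when all the $t_i$ tend to $t$.
\end{thm}

The limit curve of any Anosov representation depends continuously on the
representation, for the topology of uniform convergence. This is part of
structural stability \cite[Theorem~5.13]{GWAnosov}, and will serve only to
show that the inverse of the holonomy map is continuous.

A continuous curve $\partial\G\to\PTR$ is \emph{convex} if the images of any
four distinct points span $\RR^4$.

\begin{thm}[Guichard {\cite[Th\'eor\`eme~1]{Guichard}}]\label{thm:gui}
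A representation $\G\to\PSL_4(\RR)$ which admits an equivariant convex curve
is Hitchin.
\end{thm}

The precise form of Theorem~\ref{intro:main} is the following.

\begin{thm}\label{thm:main}
The map $\Ppcf\to\rep(\Gb,\PGL_4(\RR))$, $[\dev,\hol]\mapsto[\hol]$, is a
homeomorphism onto $\mathcal{T}^4(\G)$.
\end{thm}

\section{From Hitchin Representations to Foliated
Structures}\label{sec:reptostruct}

\begin{quote}
In this section the limit curve is used to find a strictly convex domain for
each leaf. The developing map is then obtained by intersecting two chords.
\end{quote}

Let $\rho$ be Hitchin, let $\eta$ be the limit curve of $\rho^*$, and let
$\xi^k(t)\subset\RR^4$ be the annihilator of $\eta^{4-k}(t)$. The curve $\xi$
is $\rho$-equivariant, and Theorem~\ref{thm:lab} becomes:
\begin{enumerate}
\item[(F1)] $\bigcap\xi^{4-k_i}(t_i)$ has codimension $k=\sum k_i$ if the
$t_i$ are distinct and $k\leq4$;
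\item[(F2)] for $k\leq3$, this intersection tends to $\xi^{4-k}(t)$ when all
the $t_i$ tend to $t$.
\end{enumerate}

\subsection{The Leaves}
Fix $x\in\RR$, and define a closed curve $c_x:\partial\G\to\xi^3(x)$ by
\[
c_x(y)=\xi^3(x)\cap\xi^2(y)\ \text{ for } y\in I_x,\qquad c_x(x)=\xi^1(x).
\]
It is continuous by (F1) and (F2). By (F1), for $t\in I_x$, the point $c_x(y)$
lies in $\xi^3(t)$ exactly when $y=t$. In particular $c_x$ is injective.

Choose linear forms $\phi_t$ with kernel $\xi^3(t)$, depending continuously on
$t\in\RR$. Let $\Delta_x$ be the projectivization of the closed convex cone
\[
\{v\in\xi^3(x)\mid \phi_t(v)\geq0\text{ for all }t\in I_x\}.
\]
By (F1) this cone contains no line, so $\Delta_x$ is compact and convex in an
affine chart. Let $\Omega_x$ be its interior in the plane $\xi^3(x)$.

\begin{lem}\label{lem:model}
The curve $c_x$ is a homeomorphism onto $\partial\Omega_x$, and
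$\partial\Omega_x$ contains no segment. For $t\in I_x$ we have
$\xi^3(t)\cap\Delta_x=\{c_x(t)\}$.
\end{lem}

\begin{proof}
For $y<y'$ in $I_x$, define $v\in\RR^4$ by
$\psi(v)=\det(\psi,\phi_y,\phi_{y'},\phi_x)$ for all linear forms $\psi$. It
spans $\xi^3(x)\cap\xi^3(y)\cap\xi^3(y')$. By (F1), the function
$\det(\phi_{t_1},\phi_{t_2},\phi_{t_3},\phi_x)$ does not vanish on the
connected set of triples $t_1<t_2<t_3$ in $I_x$. As a $3$-cycle is even,
$\phi_t(v)$ has the same sign for all $t\in I_x\smallsetminus[y,y']$. When
$y'\to y$, the point $[v]$ tends to $c_x(y)$ by (F1) and (F2). Hence
$c_x(y)\in\Delta_x$.

Thus $\Delta_x$ contains the simple closed curve $c_x$, so $\Omega_x$ is
nonempty. For $t\in I_x$, the form $\phi_t$ is nonzero on $\xi^3(x)$ and
nonnegative on the cone, so $\xi^3(t)$ misses $\Omega_x$. Therefore $c_x$
takes its values in the circle $\partial\Omega_x$, and, being injective, it is
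onto. The last assertion follows. So every boundary point other than $c_x(x)$
has a supporting line which touches $\Delta_x$ nowhere else, and this rules
out segments.
\end{proof}

\subsection{The Developing Map}
By Lemma~\ref{lem:model}, two chords of $\Omega_x$ with four distinct endpoints
meet exactly when the corresponding pairs alternate on $\partial\G$. For
$m\in G_{x,y}\subset\Mb$, let $z,w\in\partial\G$ be the endpoints of the
geodesic of $\HH^2$ which is orthogonal to $m$ at its foot point. Define
\[
\dev_\rho(m)=\opn{c_x(y),c_x(x)}\ \cap\ \opn{c_x(z),c_x(w)}\ \in\ \Omega_x.
\]

\begin{prop}\label{prop:section}
The map $\dev_\rho:\Mb\to\PTR$ is a $\rho$-equivariant open embedding. It
sends $F_x$ onto $\Omega_x$, and $G_{x,y}$ onto the chord running from
$c_x(y)$ to $c_x(x)$. Lifting it to $\Mt$ defines a continuous section
$\mathcal{T}^4(\G)\to\Ppcf$ of the holonomy map.
\end{prop}

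\begin{proof}
Equivariance is clear. The point $\dev_\rho(m)$ depends continuously on
$(\rho,m)$, as it is the intersection of two distinct coplanar lines which do.

Let $m$ run along $G_{x,y}$. The resulting pairs $\{z,w\}$ are disjoint and no
two of them alternate, so $\dev_\rho$ is injective on $G_{x,y}$. They shrink
to $y$ at the backward end and to $x$ at the forward end, so the image is the
whole chord from $c_x(y)$ to $c_x(x)$. For fixed $x$ these chords partition
$\Omega_x$. The domains $\Omega_x$, $x\in\partial\G$, are disjoint, because
$\xi^3(t)$ contains $\Omega_t$ and misses $\Omega_x$ for $t\neq x$. So
$\dev_\rho$ is injective, and it is open by invariance of domain.

Finally $\dev_{k\rho k^{-1}}=k\circ\dev_\rho$, so the continuous map
$\rho\mapsto[\dev_\rho,\rho]$ descends to $\mathcal{T}^4(\G)$.
\end{proof}

\section{From Foliated Structures to Hitchin
Representations}\label{sec:structtorep}

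This section is devoted to the converse.

\begin{thm}\label{thm:converse}
Let $(\dev,\hol)$ be a properly convex foliated pair. Then $\hol$ factors
through a Hitchin representation $\rho$, and the pair is equivalent to
$(\dev_\rho,\rho)$.
\end{thm}

We fix such a pair, put $C_x=\dev(F_x)$, and denote by $H_x$ the plane
containing $C_x$. By invariance of domain, the map $\dev:F_x\to H_x$ is open.

\subsection{Equivariant Curves}
We begin with two general lemmas. Vector spaces are real and
finite-dimensional.

\begin{lem}\label{lem:attract}
Let $g\in\GL(W)$. Suppose that $g^ns\to p$ for all $s$ in a subset of $\PP(W)$
which spans $W$. Then $p$ is determined by $g$ alone, and it is an eigenline
for an eigenvalue of largest modulus.
\end{lem}

\begin{proof}
Let $A\neq0$ be any limit point of $g^n/\|g^n\|$. For $[w]$ in the given
subset, $Aw$ lies in the line $p$. Hence $p$ is the image of $A$. Clearly
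$gp=p$; let $\lambda$ be the modulus of the eigenvalue. For the same vectors
$w$ we have $\|g^{n+1}w\|/\|g^nw\|\to\lambda$, so $\|g^nw\|^{1/n}\to\lambda$.
Since they span $W$, the spectral radius of $g$ is $\lambda$.
\end{proof}

\begin{lem}\label{lem:curves}
Let $c:\RR\to\PP(V)$ be continuous and equivariant for a homomorphism
$\sigma:\Gb\to\PGL(V)$, and let $W$ be the span of its image.
\begin{enumerate}
\item The image of every nonempty open interval spans $W$.
\item No other continuous $\sigma$-equivariant curve has span $W$.
\item $c(t+1)=c(t)$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose an open interval $J$ for which the span of $c(J)$ has the least
possible dimension $d$. The translates of $J$ cover $\RR$ by (G2). If two of
them overlap, each gives the same span as their intersection, by the choice of
$d$. Since $\RR$ is connected, they all give the same span. So $d=\dim W$.

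(2) Let $(a,b)$ be an axis of some $\g$. Then $\sigma(\g)^nc(t)\to c(a)$ for
$t\in\opn{b,b+1}$. By (1) and Lemma~\ref{lem:attract}, $c(a)$ is determined by
the restriction of $\sigma(\g)$ to $W$. By (G2), $c(a)$ determines $c$.

(3) As $\tau$ is central, (2) applies to the curve $t\mapsto c(t+1)$.
\end{proof}

\subsection{The Curve of Planes}
Call an open set $U\subset\Mt$ a \emph{box} if $\dev$ maps it homeomorphically
onto a Euclidean ball $B$ in an affine chart. Every point lies in a box. If
$F_x$ meets $U$, then
\begin{equation}\label{eq:box}
\dev(F_x\cap U)=H_x\cap B,
\end{equation}
because the left side is open and closed in the right side, which is
connected.

\begin{lem}\label{lem:planes}
The curve $H:\RR\to\PP(\RR^{4*})$ is continuous and equivariant, and
$H_x\neq H_y$ for $(x,y)\in\Geo$.
\end{lem}

\begin{proof}
Equivariance is clear. The plane $H_x$ is spanned by the images of three
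points of $F_x$, and these points can be moved continuously into nearby
leaves; so $H$ is continuous. By \eqref{eq:box}, distinct leaves which meet a
common box have distinct planes. Given $(x,y)\in\Geo$, use (G2) to choose
$\g$ with an axis $(a,b)$ such that $x-1<b<y$. Then $\g^nx$ and $\g^ny$ both
tend to $a$. So $H_{\g^nx}\neq H_{\g^ny}$ for large $n$, whence $H_x\neq H_y$.
\end{proof}

By Lemma~\ref{lem:curves}(3), $H_{t+1}=H_t$. Thus $H$ descends to
$\partial\G$.

\subsection{Forward Endpoints}

\begin{prop}\label{prop:fan}
For each $x$ there are a point $o_x\in\partial C_x$ and a homeomorphism $e_x$
from $I_x$ onto an open arc of $\partial C_x\smallsetminus\{o_x\}$ such that:
\begin{enumerate}
\item $\dev$ maps $G_{x,y}$ homeomorphically onto the chord running from
$e_x(y)$ to $o_x$; in particular $\dev$ is injective on $F_x$;
\item the arc $e_x(I_x)$ is not contained in a line.
\end{enumerate}
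\end{prop}

\begin{proof}
We first show that, for sequences $m_n,m'_n\in F_x$,
\begin{equation}\label{eq:hilbert}
\mathrm{dist}(m_n,m'_n)\to0\quad\Longrightarrow\quad
d_{C_x}(\dev\, m_n,\dev\, m'_n)\to0.
\end{equation}
As $M$ is compact, every subsequence has a further subsequence along which,
for suitable $\g_n\in\Gb$, the points $\g_nm_n$ and $\g_nm'_n$ have a common
limit. Take a box around this limit, with image $B$. For large $n$ we have
$C_{\g_nx}\supset H_{\g_nx}\cap B$ by \eqref{eq:box}, so that
\[
d_{C_x}(\dev\, m_n,\dev\, m'_n)\leq
d_B\big(\dev(\g_nm_n),\dev(\g_nm'_n)\big)\longrightarrow0.
\]
This proves \eqref{eq:hilbert}.

On $G_{x,y}$ the map $\dev$ is locally injective with values in a chord of
$C_x$. So it is a homeomorphism onto an open segment. By (G1),
\eqref{eq:hilbert} and (H1), the forward endpoint $o_x$ of this segment does
not depend on $y$. The segments cover $C_x$ and none of them contains $o_x$,
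so $o_x\in\partial C_x$.

The chords ending at $o_x$ form an open interval. Sending $y$ to the chord
which contains $\dev(G_{x,y})$ defines a map from $I_x$ to this interval. It is
continuous, open and onto, since $\dev:F_x\to C_x$ is. An open map has no local
extremum, so this map is a homeomorphism. Hence each chord ending at $o_x$ is
the image of exactly one geodesic. Its other endpoint $e_x(y)$ depends
continuously and injectively on the chord, which gives (1).

If $e_x(I_x)$ lay in a line, $C_x$ would be a triangle with vertex $o_x$. By
(G1) and \eqref{eq:hilbert}, any two chords ending at $o_x$ are at Hilbert
distance zero. This contradicts (H2).
\end{proof}

Note that $e_{\g x}(\g y)=\hol(\g)\,e_x(y)$. We will not need any continuity
of $e_x$, $o_x$ or $C_x$ with respect to $x$.

\subsection{Backward Endpoints}

\begin{prop}\label{prop:incidence}
For all $(x,y)\in\Geo$, the point $e_x(y)$ lies in $H_y$.
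\end{prop}

\begin{proof}
Suppose not. Then, for some $x$, we have $e_x(y)\notin H_y$ for all $y$ in an
open interval. By (G2) and equivariance,
\begin{equation}\label{eq:absurd}
\text{for every $y\in\RR$ there is $x\in\opn{y,y+1}$ with }e_x(y)\notin H_y.
\end{equation}
Let $(a,b)$ be an axis of some $\g$, and let $g\in\GL_4(\RR)$ represent
$\hol(\g)$. Denote by $\lambda$, $\mu$ and $\nu$ the moduli of the eigenvalues
of $g$ on the one-dimensional spaces $\RR^4/H_b$, $\RR^4/H_a$ and $e_a(b)$
respectively. For $t\in I_a$ we have
\[
g^{-n}H_t\to H_b\qquad\text{and}\qquad g^{-n}e_a(t)\to e_a(b).
\]
We apply Lemma~\ref{lem:attract} twice. First apply it to the transpose of $g$,
acting on the span of the curve $H$; this space is spanned by the $H_t$ with
$t\in I_a$, and it contains $H_a$. We get $\mu\leq\lambda$. Next apply it to
$g^{-1}$ acting on $H_a$, which is spanned by $e_a(I_a)$. We get that $\nu$ is
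the least modulus of an eigenvalue of $g$ on $H_a$.

\smallskip
\noindent{\bf Claim:} $\lambda\leq\nu$.

By \eqref{eq:absurd}, choose $x$ with $e_x(b)\notin H_b$. Let $m\in G_{a,b}$.
By (G1) there are points $m_n$ tending to the backward end of $G_{x,b}$ whose
distance to $\g^{-n}m$ tends to $0$. If $v_n$ is a unit vector spanning
$\dev(m_n)$, then
\[
[v_n]\to e_x(b)\qquad\text{and}\qquad[g^nv_n]\to\dev(m).
\]
The images of the $v_n$ in $\RR^4/H_b$ stay away from $0$ for large $n$. Hence
$\|g^nv_n\|\geq\varepsilon\lambda^n$ for some $\varepsilon>0$. Let $\pi$ be the
spectral projection of $g$ onto the generalized eigenspace containing
$e_a(b)$. If $\nu<\lambda$, then $\|\pi g^nv_n\|=o(\lambda^n)$, and so
$\dev(m)\in\ker\pi$. Letting $m$ tend to the backward end of $G_{a,b}$ gives
$e_a(b)\in\ker\pi$, which is absurd. The claim follows.

\smallskip

So all eigenvalues of $g$ on $H_a$ have modulus at least $\lambda$. The same
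reasoning applies to $\g^{-1}$ and its axis $(b,a-1)$. It shows that all
eigenvalues of $g$ on $H_b$ have modulus at most $\mu$. As $\mu\leq\lambda$,
the two eigenvalues on $H_a\cap H_b$ have modulus $\lambda$. So does the third
eigenvalue on $H_a$, because $H_a/(H_a\cap H_b)\simeq\RR^4/H_b$. But $g$
translates the chord $\dev(G_{a,b})\subset H_a$, so its eigenvalues at the two
endpoints have different moduli. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:noline}
No line lies in $H_t$ for all $t$ in a nonempty open interval.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:curves}(1), such a line $L$ would lie in every $H_t$. Then
$e_x(y)\in H_x\cap H_y=L$ for all $y\in I_x$, contrary to
Proposition~\ref{prop:fan}(2).
\end{proof}

\subsection{Convexity of the Curve of Planes}

\begin{prop}\label{prop:support}
For all $(x,y)\in\Geo$, the plane $H_y$ is disjoint from $C_x$.
\end{prop}

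\begin{proof}
Let $O$ be the invariant set of pairs for which this fails. By
\eqref{eq:box}, $(x,y)\in O$ if and only if some box meets $F_x$ and has an
image meeting the line $H_x\cap H_y$. So $O$ is open. Suppose that it is
nonempty. By (G3), $O$ and its reversal are open and dense, and their
intersection contains an axis $(a,b)$ of some $\g$. This means that the line
$L=H_a\cap H_b$ meets both $C_a$ and $C_b$.

The map $g=\hol(\g)$ preserves the chord $L\cap C_a$. It fixes no point of it,
since $\dev$ is injective on $F_a$. So $g$ acts on $L$ with an attracting
fixed point $q_+$ and a repelling fixed point $q_-$, the ends of the chord.

Let $p\in L\cap C_a$ and $t\in I_a$. The lines $H_a\cap g^{-n}H_t$ tend to
$L$, so for large $n$ they contain points $p_n\in C_a$ with $p_n\to p$. Then
\[
d_{C_a}(g^np_n,g^np)=d_{C_a}(p_n,p)\longrightarrow0.
\]
As $g^np\to q_+$, (H1) gives $g^np_n\to q_+$. As $g^np_n\in H_t$, we conclude
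that $q_+\in H_t$.

Because $L$ also meets $C_b$, the same argument applies to $\g^{-1}$, and
gives $q_-\in H_t$ for $t\in I_b$. Hence $L\subset H_t$ for all $t$ in
$I_a\cap I_b=\opn{a-1,b}$. This contradicts Corollary~\ref{cor:noline}.
\end{proof}

\begin{prop}\label{prop:convex}
The curve $H:\partial\G\to\PP(\RR^{4*})$ is convex.
\end{prop}

\begin{proof}
Fix $x$. By Propositions~\ref{prop:incidence} and~\ref{prop:support}, for
$y\in I_x$ the line $\ell_y=H_x\cap H_y$ supports $C_x$ at $e_x(y)$. It
touches $\overline{C_x}$ nowhere else. Indeed, otherwise
$\ell_y\cap\partial C_x$ would be a nontrivial segment. The arc $e_x(I_x)$ is
open in $\partial C_x$, so the interior of this segment would contain
$e_x(t)$ for all $t$ in an open interval. For these $t$ we would have
$\ell_y=\ell_t\subset H_t$, contrary to Corollary~\ref{cor:noline}.

Now let $y_1,y_2,y_3\in I_x$ be distinct. In an affine chart of $H_x$
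containing $\overline{C_x}$, let $f_i$ be an affine equation of $\ell_{y_i}$
which is positive on $C_x$. The $3\times3$ matrix $\big(f_i(e_x(y_j))\big)$ has
zeros on the diagonal and positive entries elsewhere, so its determinant is
positive. Thus $f_1,f_2,f_3$ are linearly independent, that is, the planes
$H_x,H_{y_1},H_{y_2},H_{y_3}$ have no common point.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:converse} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The transformation $\hol(\tau)$ fixes every plane $H_t$. By
Proposition~\ref{prop:convex}, five distinct such planes form a projective
frame of $\PP(\RR^{4*})$, so $\hol(\tau)=1$. Hence $\hol$ factors through a
representation $\rho$ of $\G$, and $\dev$ descends to $\Mb$. As $M$ is
orientable, $\rho$ preserves the orientation of $\PTR$, so it takes values in
$\PSL_4(\RR)$. By Theorem~\ref{thm:gui} applied to $H$, the representation
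$\rho^*$ is Hitchin, and therefore so is $\rho$.

We now use the notation of Section~\ref{sec:reptostruct}. The curves $H$ and
$\xi^3$ both span $\RR^{4*}$, so they coincide by Lemma~\ref{lem:curves}(2).
For $[v]\in C_x$, Proposition~\ref{prop:support} says that
$t\mapsto\phi_t(v)$ has no zero in $I_x$. So $C_x\subset\Delta_x$, and
Proposition~\ref{prop:incidence} and Lemma~\ref{lem:model} give
\[
e_x(y)\in\xi^3(y)\cap\Delta_x=\{c_x(y)\}\qquad(y\in I_x).
\]
The circle $\partial C_x$ thus contains the circle $\partial\Omega_x$, and
must equal it. Its only point outside $e_x(I_x)$ is $c_x(x)$, so $o_x=c_x(x)$.
Consequently $\dev$ and $\dev_\rho$ map each geodesic homeomorphically onto the
same oriented chord.

It follows that $\dev_\rho^{-1}\circ\dev$ is a continuous $\G$-equivariant map
of $\Mb$ which restricts to an increasing homeomorphism of each geodesic. Write
it as $m\mapsto\varphi_{u(m)}(m)$, with $u$ continuous and $\G$-invariant. For
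$r\in[0,1]$ put $h_r(m)=\varphi_{ru(m)}(m)$. On each geodesic, $h_r$ is a
convex combination of two increasing homeomorphisms of $\RR$, hence is
bijective. So the $h_r$ descend to continuous bijections of the compact
manifold $M$. They form an isotopy from the identity which preserves both
foliations, and $\dev=\dev_\rho\circ h_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The holonomy map is continuous by the definition of the topologies. By
Theorem~\ref{thm:converse} it takes values in $\mathcal{T}^4(\G)$, and the
continuous section of Proposition~\ref{prop:section} is its inverse.
\end{proof}

\appendix

\section{Facts on Convex Sets}

\begin{lem}\label{lem:chart}
A nonempty properly convex open subset $C$ of $\PP^2(\RR)$ is bounded and
convex in some affine chart.
\end{lem}

\begin{proof}
Let $\widehat{C}\subset\RR^3\smallsetminus\{0\}$ be the preimage of $C$. A line
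meets $C$ in a connected proper subset, so for $u,v\in\widehat{C}$ exactly one
of the segments $[u,v]$ and $[u,-v]$ lies in $\widehat{C}$. Both alternatives
are open conditions on $(u,v)$. Hence a connected component $K$ of
$\widehat{C}$ is a convex cone, which projects onto $C$. If $\overline{K}$
contained a line through $0$, it would contain a half-plane bounded by that
line, and $\overline{C}$ would contain a projective line. So some linear form
is positive on $\overline{K}\smallsetminus\{0\}$, and it defines the chart.
\end{proof}

\begin{proof}[Proof of \textup{(H1)} and \textup{(H2)}]
On a chord $\opn{0,l}$, the Hilbert length element is
$\big(\frac1s+\frac1{l-s}\big)ds\geq ds/l$. Thus
$|p-q|\leq\mathrm{diam}(C)\,d_C(p,q)$, which gives (H1).

In the triangle $C=\{[u:v:w]\mid u,v,w>0\}$, the chords ending at $[0:0:1]$ are
the level sets of $f=u/v$. On any other chord, $f$ is a projective coordinate
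with values in $\opn{0,\infty}$. So $d_C(p,q)\geq|\log f(p)-\log f(q)|$ for all
$p,q\in C$, which gives (H2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benoist} Y.~Benoist, \emph{Convexes divisibles. I}, Algebraic groups
and arithmetic, Tata Inst. Fund. Res., Mumbai, 2004, 339--374.

\bibitem{CG} S.~Choi and W.~M.~Goldman, \emph{Convex real projective structures
on closed surfaces are closed}, Proc. Amer. Math. Soc. \textbf{118} (1993),
657--661.

\bibitem{Guichard} O.~Guichard, \emph{Composantes de Hitchin et
repr\'esentations hyperconvexes de groupes de surface}, J. Differential Geom.
\textbf{80} (2008), 391--431.

\bibitem{GW} O.~Guichard and A.~Wienhard, \emph{Convex foliated projective
structures and the Hitchin component for $\mathrm{PSL}_4(\mathbf{R})$}, Duke
Math. J. \textbf{144} (2008), 381--445. Section numbers refer to
arXiv:math/0702184.

\bibitem{GWAnosov} O.~Guichard and A.~Wienhard, \emph{Anosov representations:
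domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012),
357--438.

\bibitem{Hitchin} N.~J.~Hitchin, \emph{Lie groups and Teichm\"uller space},
Topology \textbf{31} (1992), 449--473.

\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern
theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{Labourie} F.~Labourie, \emph{Anosov flows, surface groups and curves
in projective space}, Invent. Math. \textbf{165} (2006), 51--114. See also the
erratum on the author's web page.

\bibitem{NolteLeaves} A.~Nolte, \emph{Leaves of foliated projective
structures}, arXiv:2304.01380.

\bibitem{NolteFol} A.~Nolte, \emph{On foliations in
$\mathrm{PSL}(4,\mathbb{R})$-Teichm\"uller theory}, arXiv:2407.02237.

\bibitem{NR} A.~Nolte and J.~M.~Riestenberg, \emph{Concave foliated flag
structures and the $\mathrm{SL}_3(\mathbb{R})$ Hitchin component}, Adv. Math.
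\textbf{480} (2025), 110504.

\end{thebibliography}

\end{document}
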